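# Uniform Neumann estimates in periodic homogenization from one pointwise inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform Lipschitz estimate of Kenig, Lin and Shen for periodic elliptic systems with Neumann boundary conditions in $C^{1,\alpha}$ domains. One duality computation shows that, above the scale of the period, the maximal function of $\nabla u_\varepsilon$ is bounded pointwise by that of the homogenized gradient. The proof uses no compactness, boundary correctors, Rellich estimates or excess-decay iteration, and it treats interior and boundary points together. The same inequality gives the other two main theorems of Kenig, Lin and Shen, on $W^{1,p}$ and nontangential maximal function estimates. The coefficients need not be symmetric.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $A(y)$ be a $\mathbb Z^d$-periodic field of linear maps on $\mathbb M=\mathbb R^{m\times d}$ satisfying, for some $0<\lambda<1$,

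$$A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)|\le\mu^{-1},\qquad |A(y)-A(z)|\le\tau|y-z|^\lambda .$$

As usual, we read the upper ellipticity bound as a bound on $|A|$. A star denotes the transpose, and $G^\varepsilon(x)=G(x/\varepsilon)$ for periodic $G$.

For a coefficient field $a$, we call $u:\Omega\to\mathbb R^m$ an *$a$-solution with data $(f,F,g)$* if

$$\int_\Omega a\nabla u\cdot\nabla\phi=\int_\Omega (f\cdot\nabla\phi+F\cdot\phi)+\langle g,\phi\rangle_{\partial\Omega}\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^d;\mathbb R^m).\tag{1.1}$$

This is the Neumann problem of [KLS], with the sign of $f$ reversed. It includes the compatibility condition on $F$ and $g$. If (1.1) is required only for $\phi$ supported in a ball $B$, which may meet $\partial\Omega$, we speak of a solution *in $B$*.

For $Q\in\partial\Omega$, the nontangential maximal function $(\nabla u)^*(Q)$ is the essential supremum of $|\nabla u|$ over $\{x\in\Omega:|x-Q|<C_0\delta(x)\}$, where $C_0>1$ is fixed.

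**Theorem 1.** *Let $\varepsilon>0$ and $1<p<\infty$, and let $u$ be an $A^\varepsilon$-solution with data $(f,F,g)$.*

*(a) If $u\in H^1(\Omega)$, $f=0$, $q>d$ and $0<\eta<1$, then*
$$\|\nabla u\|_{L^\infty(\Omega)}\le C\big(\|F\|_{L^q(\Omega)}+\|g\|_{C^\eta(\partial\Omega)}\big).$$

*(b) Let $q=\frac{pd}{p+d}$ if $p>\frac d{d-1}$, and let $q>1$ otherwise. If $u\in W^{1,p}(\Omega)$, then*
$$\|\nabla u\|_{L^p(\Omega)}\le C\big(\|f\|_{L^p(\Omega)}+\|F\|_{L^q(\Omega)}+\|g\|_{B^{-1/p,p}(\partial\Omega)}\big).$$

*(c) If $u\in W^{1,p}(\Omega)$, $f=0$ and $F=0$, then*
$$\|(\nabla u)^*\|_{L^p(\partial\Omega)}+\|\nabla u\|_{L^{pd/(d-1)}(\Omega)}\le C\|g\|_{L^p(\partial\Omega)}.$$

*The constants depend only on $d,m,\mu,\lambda,\tau,\Omega,C_0$ and the exponents.*

The assumption $(\nabla u)^*\in L^p(\partial\Omega)$ made in [KLS] implies the assumption $u\in W^{1,p}(\Omega)$ in (c).

### Previous proofs

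Avellaneda and Lin [AL] proved the interior and Dirichlet Lipschitz estimates. Parts (a), (b) and (c) are Theorems 1.2, 1.1 and 1.3 of Kenig, Lin and Shen [KLS], who assume $A^*=A$ in (a) and (c). Their principal result is (a). They prove it using two compactness arguments, Neumann functions, boundary correctors, and the uniform Rellich estimates of [KS].

Armstrong and Shen [AS] removed the symmetry assumption from (a) by the method of Armstrong and Smart [ASm]. Shen [S1, S2] streamlined their argument, and his is the simplest earlier proof I know. The method remains the standard one; see [NWXZ, §2] for a recent interior version. It has five steps:

1. Prove a convergence rate for boundary value problems in Lipschitz domains. This needs a boundary-layer estimate for the homogenized solution.
2. At each scale, solve an auxiliary local problem to approximate $u$.
3. Prove improvement of flatness for the homogenized Neumann problem.
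4. Iterate, controlling both the excess and the slopes of the affine approximations.
5. Combine the result with a separately proved interior estimate.

In [KLS], part (b) rests on uniform boundary Hölder estimates and the real-variable method of [CP, G]. Part (c) rests on the uniform $L^2$ theory of [KS]. The recent treatment of symmetric scalar equations in [SZ] also starts from Rellich estimates.

### What is new

For $x\in\overline\Omega$, write $D(x,r)=\Omega\cap B(x,r)$ and

$$[G]_{x,r}=r^{-d/2}\|G\|_{L^2(D(x,r))},\qquad \mathcal M_tG(x)=\sup_{r\ge t}\,[G]_{x,r},\qquad \mathcal MG(x)=\sup_{r>0}\,[G]_{x,r}.$$

For $\xi\in\mathbb M$, let $\chi_\xi$ be the periodic mean-zero solution of the adjoint cell problem $\operatorname{div}A^*(\xi+\nabla\chi_\xi)=0$. Define $P(y)$ and the homogenized tensor $\hat A$ by

$$P\xi=\xi+\nabla\chi_\xi,\qquad \hat A^*=\int_{[0,1]^d}A^*P .$$

The tensor $\hat A$ is elliptic, because $\hat A^*\xi\cdot\xi=\int A^*P\xi\cdot P\xi\ge\mu|\xi|^2$.

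**Theorem 2.** *Let $f,F\in L^2(\Omega)$ and $g\in H^{-1/2}(\partial\Omega)$. Let $u\in H^1(\Omega)$ be an $A^\varepsilon$-solution with data $(f,F,g)$, and let $u_0\in H^1(\Omega)$ be an $\hat A$-solution with data $((P^\varepsilon)^*f,F,g)$. Then, for every $x\in\overline\Omega$,*

$$\mathcal M_\varepsilon\nabla u(x)\le C\Big(\mathcal M_\varepsilon\nabla u_0(x)+\mathcal M_\varepsilon f(x)+\sup_{r\ge\varepsilon}r[F]_{x,r}\Big),\tag{1.2}$$

*where $C$ depends only on $d,m,\mu,\lambda,\tau,\Omega$.*

The idea is to apply the two-scale expansion to a constant-coefficient *dual* solution on all of $\Omega$, rather than to a local approximation of $u$. Schauder theory controls this dual solution up to the boundary. The error at scale $r$ is then a small power of $\varepsilon/r$ times the quantity being estimated, so it can be absorbed. This replaces all five steps above.

The contribution of this paper is this argument and the deduction of Theorem 1 from it. I have also not found (c) for nonsymmetric systems in the literature.

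The proof of (a) is complete at the end of Section 4. A reader interested only in (a) may set $f=0$ throughout; then $u_0$ is the usual homogenized solution.

Several ingredients are old. Lemma 3 is a quantitative form of Tartar's method of oscillating test functions [MT], with the usual flux corrector [JKO]. The duality in Lemma 4 is a standard way to bound Green and Neumann functions, used for instance in [KLS, §5]. Absorbing a supremum over scales is familiar from Schauder theory [Si].

## 2. Classical tools

Nothing in this section involves homogenization. After a dilation, we assume $\operatorname{diam}\Omega=1$. Norms and integrals with no domain indicated are over $\Omega$. Auxiliary $H^1$ solutions are always obtained from the Lax–Milgram lemma.

**Geometry.** We have $|D(x,r)|\ge cr^d$ for $r\le2$, and

$$|D(x,r)\cap\{\delta\le t\}|\le Ctr^{d-1}\qquad\text{for all }r,t>0.\tag{2.1}$$

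Locally, $\partial\Omega$ is a graph of small slope. Hence there is $r_0\in(0,1]$ such that, for $r\le r_0$, the set $D(x,r)$ is star-shaped with respect to a ball of radius $r/10$. The Sobolev–Poincaré inequality holds uniformly on these sets. If $\bar w$ is the mean of $w$ over $D(x,r)$, it gives, for every $\theta>0$,

$$[w-\bar w]_{x,r}\le Cr[\nabla w]_{x,r},\qquad [w-\bar w]_{x,r}\le\theta r[\nabla w]_{x,r}+C_\theta r^{-d}\int_{D(x,r)}|w-\bar w|.\tag{2.2}$$

For the second inequality, interpolate $L^2$ between $L^1$ and $L^{2d/(d-1)}$.

**Regularity without oscillation.** Let $0<\rho\le2$ and $0<\gamma\le\alpha$. Let $a$ be bounded and elliptic in the above sense, with

$$|a(y)-a(z)|\le L\,(|y-z|/\rho)^\gamma .\tag{2.3}$$

This holds for constant $a$ at every radius. It holds for $A^\varepsilon$, uniformly in $\varepsilon$, when $\rho\le\varepsilon$ and $\gamma\le\lambda$.

Let $w$ be an $H^1$ $a$-solution in $B(x,\rho)$, where $x\in\overline\Omega$. We use the classical Schauder and $L^p$ estimates for the conormal problem; see [ADN], [M, Ch. 6] and [DK].

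* If the data are $(0,F,g)$, $d<q\le\infty$ and $\gamma\le1-d/q$, then
$$|\nabla w|_{\gamma,\rho/2}\le C\big([\nabla w]_{x,\rho}+\rho^{1-d/q}\|F\|_{L^q(D(x,\rho))}+|g|_{\gamma,\rho}\big).\tag{2.4}$$
Here $|G|_{\gamma,s}=\sup|G|+s^\gamma\sup\frac{|G(y)-G(z)|}{|y-z|^\gamma}$, taken over the part of the domain of $G$ that lies in $B(x,s)$.

* If the data are $(f,0,0)$ and $2<p<\infty$, then
$$\int_{D(x,\rho/2)}|\nabla w|^p\le C\rho^d[\nabla w]_{x,\rho}^p+C\int_{D(x,\rho)}|f|^p.\tag{2.5}$$

The constants depend only on $d,m,L,\Omega$, the ellipticity bounds and the exponents. For $\rho=2$ these are global estimates. Estimate (2.5) is not used for Theorem 2 or Theorem 1(a).

If $w\in H^1(\Omega)$ and its data vanish in $B(x,\rho)$, then

$$\mathcal M\nabla w(x)\le C\rho^{-d/2}\|\nabla w\|_{L^2}.\tag{2.6}$$

Indeed, (2.4) handles radii below $\rho/2$, and larger radii are trivial. The interior Schauder estimate also gives $\|\chi_\xi\|_{C^{1,\lambda}}\le C|\xi|$, so $P$ is bounded.

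## 3. Proof of Theorem 2

Put
$$J=(A^\varepsilon-\hat A)\nabla u+(P^\varepsilon-I)^*f,$$
so that $|J|\le C(|\nabla u|+|f|)$. Subtracting the equations for $u$ and $u_0$ gives

$$\int\hat A\nabla(u_0-u)\cdot\nabla\phi=\int J\cdot\nabla\phi\qquad\text{for all }\phi\in H^1(\Omega).\tag{3.1}$$

The first lemma says that $J$ is small when tested against slowly varying fields.

**Lemma 3.** *For every $\Xi\in C_c^\infty(\Omega;\mathbb M)$,*
$$\Big|\int J\cdot\Xi\Big|\le C\varepsilon\int\Big((|\nabla u|+|f|)\,|\nabla\Xi|+|F|\,|\Xi|\Big).$$

*Proof.* By linearity, take $\Xi=\psi\xi$, with $\psi$ scalar and $\xi$ a standard basis matrix. Write $\approx$ for equality up to an error bounded by the right side of the lemma. Repeated indices are summed.

The columns $b_1,\dots,b_d$ of $(A^*P-\hat A^*)\xi$ are periodic and Hölder continuous. They have mean zero and satisfy $\partial_jb_j=0$. Solve $\Delta\omega_j=b_j$ on the torus and set $\sigma_{jk}=\partial_k\omega_j-\partial_j\omega_k$. The function $\partial_j\omega_j$ is periodic and harmonic, hence constant. Therefore
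$$\partial_k\sigma_{jk}=b_j,\qquad \sigma_{jk}=-\sigma_{kj},\qquad \|\sigma\|_{C^1}\le C.$$

By antisymmetry, $\int\partial_ju\cdot\partial_k(\varepsilon\psi\sigma^\varepsilon_{jk})=0$. Expanding the derivative gives
$$\int A^\varepsilon\nabla u\cdot P^\varepsilon\Xi\approx\int\hat A\nabla u\cdot\Xi .$$
Testing the equation for $u$ with $\varepsilon\psi\chi_\xi^\varepsilon$, which vanishes near $\partial\Omega$, gives
$$\int A^\varepsilon\nabla u\cdot(P^\varepsilon-I)\Xi\approx\int f\cdot(P^\varepsilon-I)\Xi .$$
Subtracting these two relations gives $\int J\cdot\Xi\approx0$. ∎

The second lemma concerns constant coefficients only. For the rest of this section, fix $x\in\overline\Omega$ and let $\gamma=\min(\alpha,\frac12)$.

**Lemma 4.** *Let $r\le r_0$. Suppose $h$ vanishes outside $D(x,r)$, $\int h=0$ and $|h|\le2r^{-d-1}$. Let $v$ be an $\hat A^*$-solution with data $(0,h,0)$. Then, for $y\in\Omega$, $\rho=r+|y-x|$ and $y'\in D(y,\rho/8)$,*
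$$|\nabla v(y)|\le C\rho^{-d},\qquad|\nabla v(y')-\nabla v(y)|\le C\rho^{-d}\,(|y'-y|/\rho)^\gamma .$$

*Proof.* Let $G=1_{D(y,\rho/4)}\nabla v$, and let $z$ be an $\hat A$-solution with data $(G,0,0)$. Then $\|\nabla z\|_{L^2}\le C\|G\|_{L^2}$. The two equations and Poincaré's inequality give
$$\|G\|_{L^2}^2=\int\hat A\nabla z\cdot\nabla v=\int h\cdot(z-\bar z)\le C[\nabla z]_{x,r}\le C\rho^{-d/2}\|G\|_{L^2}.$$
The last step is immediate if $\rho\le4r$. If $\rho>4r$, then $B(y,\rho/4)$ and $B(x,\rho/2)$ are disjoint, and it follows from (2.6).

Thus $[\nabla v]_{y,\rho/4}\le C\rho^{-d}$. Also $\rho|h|\le C\rho^{-d}$ on $D(y,\rho/4)$, since $h$ vanishes there unless $\rho\le4r$. Now apply (2.4) in $B(y,\rho/4)$. ∎

*Proof of Theorem 2.* Let $H$ be the expression in parentheses in (1.2), and put $w=u_0-u$. Suppose first that $8\varepsilon\le r\le r_0$. Bars denote means over $D(x,r)$.

**Step 1: Caccioppoli's inequality.** Identity (3.1) says that $u$ is an $A^\varepsilon$-solution with data $(\hat A\nabla u_0-(P^\varepsilon-I)^*f,0,0)$. Test this equation with $\zeta^2(u-\bar u)$, where $\zeta$ is a standard cutoff between $B(x,r/2)$ and $B(x,r)$. This gives
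$$[\nabla u]_{x,r/2}\le Cr^{-1}[u-\bar u]_{x,r}+CH.$$
Apply the second inequality in (2.2) to $u$, write $u=u_0-w$, and apply the first inequality to $u_0$. We obtain

$$[\nabla u]_{x,r/2}\le\tfrac14[\nabla u]_{x,r}+Cr^{-d-1}\int_{D(x,r)}|w-\bar w|+CH.\tag{3.2}$$

**Step 2: duality.** Let $k=(w-\bar w)/|w-\bar w|$, with $k=0$ where $w=\bar w$. Put $h=r^{-d-1}(k-\bar k)1_{D(x,r)}$, and let $v$ be as in Lemma 4. By (3.1),

$$r^{-d-1}\int_{D(x,r)}|w-\bar w|=\int h\cdot w=\int\hat A\nabla w\cdot\nabla v=\int J\cdot\nabla v.\tag{3.3}$$

Let $\varphi_\varepsilon$ be a standard mollifier supported in $B(0,\varepsilon)$, and set
$$\Xi=\varphi_\varepsilon*\big(1_{\Omega\cap\{\delta>2\varepsilon\}}\nabla v\big)\in C_c^\infty(\Omega;\mathbb M),\qquad e=|\nabla v-\Xi|+\varepsilon|\nabla\Xi| .$$
Splitting $\nabla v=(\nabla v-\Xi)+\Xi$ and using Lemma 3, we get
$$\int J\cdot\nabla v\le C\int\Big((|\nabla u|+|f|)\,e+\varepsilon|F|\,|\Xi|\Big).$$

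Both $|\Xi(y)|$ and $e(y)$ are at most $C\sup_{D(y,\varepsilon)}|\nabla v|$. If $\delta(y)>3\varepsilon$, then $e(y)$ is at most $C$ times the oscillation of $\nabla v$ on $B(y,\varepsilon)$. With $\rho=r+|y-x|\ge8\varepsilon$, Lemma 4 therefore gives
$$|\Xi(y)|\le C\rho^{-d},\qquad e(y)\le C\rho^{-d}\big((\varepsilon/\rho)^\gamma+1_{\{\delta\le3\varepsilon\}}(y)\big).$$

Split $\Omega$ into the shells $\{s/2\le\rho<s\}\subset D(x,s)$, for $s=2r,4r,8r,\dots$. By (2.1) and $\gamma\le\frac12$, the $L^2$ norm of $e$ on such a shell is at most $Cs^{-d/2}(\varepsilon/s)^\gamma$. That of $\Xi$ is at most $Cs^{-d/2}$. Cauchy–Schwarz on each shell yields

$$\int J\cdot\nabla v\le C\sum_s\Big(\frac\varepsilon s\Big)^{\gamma}\big([\nabla u]_{x,s}+[f]_{x,s}+s[F]_{x,s}\big)\le C\Big(\frac\varepsilon r\Big)^{\gamma}\big(\mathcal M_r\nabla u(x)+H\big).\tag{3.4}$$

**Step 3: absorption.** By (3.2)–(3.4), there is $R\ge8$, independent of $\varepsilon$ and $x$, such that

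$$[\nabla u]_{x,r/2}\le\tfrac12\mathcal M_r\nabla u(x)+CH\tag{3.5}$$

whenever $R\varepsilon\le r\le r_0$. Testing (3.1) with $u$ and with $u_0$ gives the energy bounds

$$\|\nabla u\|_{L^2}\le C(\|\nabla u_0\|_{L^2}+\|f\|_{L^2}),\qquad\|\nabla u_0\|_{L^2}\le C(\|\nabla u\|_{L^2}+\|f\|_{L^2}).\tag{3.6}$$

For $r>r_0$, the first bound gives $[\nabla u]_{x,r/2}\le C([\nabla u_0]_{x,r+1}+[f]_{x,r+1})$. So (3.5) holds for all $r\ge R\varepsilon$. Taking the supremum over $r\ge2R\varepsilon$, we find
$$\mathcal M_{R\varepsilon}\nabla u(x)\le\tfrac12\mathcal M_{R\varepsilon}\nabla u(x)+CH .$$
The left side is finite because $\nabla u\in L^2$, so it is at most $CH$. Finally, $\mathcal M_\varepsilon\nabla u\le R^{d/2}\mathcal M_{R\varepsilon}\nabla u$. ∎

In Sections 4–6 we take $\varepsilon\le1$. If $\varepsilon>1$, replace the *radius* $\varepsilon$ by $1$ throughout those sections. Inequality (1.2), with suprema over $r\ge1$, then follows directly from (3.6).

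## 4. The Lipschitz estimate

*Proof of Theorem 1(a).* Let $N=\|F\|_{L^q}+\|g\|_{C^\eta(\partial\Omega)}$. We use (2.4) with $\gamma=\min(\alpha,\lambda,\eta,1-d/q)$.

The energy estimate and (2.4) for $\hat A$, with $\rho=2$, give $\|\nabla u_0\|_{L^\infty}\le CN$. Hölder's inequality gives $r[F]_{x,r}\le C\|F\|_{L^d}\le CN$. By Theorem 2,
$$[\nabla u]_{x,\varepsilon}\le CN\qquad\text{for every }x\in\Omega.$$
Now (2.4) for $A^\varepsilon$, with $\rho=\varepsilon$, gives $|\nabla u(x)|\le CN$. ∎

## 5. The $W^{1,p}$ estimate

*Proof of Theorem 1(b).* Let $N$ be the sum of the three norms of the data. The right side of (1.1) vanishes on constants. By the Poincaré, Sobolev and trace inequalities, it is therefore bounded by $CN\|\nabla\phi\|_{L^{p'}}$. By Hahn–Banach, it equals $\int\tilde f\cdot\nabla\phi$ for some $\tilde f$ with $\|\tilde f\|_{L^p}\le CN$. So we may assume that the data are $(f,0,0)$.

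The case $p=2$ is the energy estimate. Let $p>2$, and assume only that $u\in H^1(\Omega)$. The energy estimate and (2.5) for $\hat A$, with $\rho=2$, give $\|\nabla u_0\|_{L^p}\le C\|f\|_{L^p}$. Apply (2.5) to $u$ with $\rho=\varepsilon$, integrate over $x\in\Omega$, and use Theorem 2:
$$\int|\nabla u|^p\le C\int[\nabla u]_{x,\varepsilon}^p\,dx+C\int|f|^p\le C\int\Big((\mathcal M\nabla u_0)^p+(\mathcal Mf)^p+|f|^p\Big)\le C\int|f|^p .$$
The last step is the Hardy–Littlewood theorem in $L^{p/2}$.

Let $p<2$. Given $G\in L^{p'}$, let $z$ be an $(A^*)^\varepsilon$-solution with data $(G,0,0)$. We have just shown that $\|\nabla z\|_{L^{p'}}\le C\|G\|_{L^{p'}}$. By density, each of $u$ and $z$ is an admissible test function for the other. Hence $\int G\cdot\nabla u=\int f\cdot\nabla z$, and the estimate follows by duality. ∎

## 6. The nontangential maximal function

We first localize the Lipschitz estimate.

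**Lemma 5.** *If $w\in H^1(\Omega)$ is an $A^\varepsilon$-solution with zero data in $B(x,\rho)$, where $x\in\Omega$ and $\rho\le1$, then $|\nabla w(x)|\le C[\nabla w]_{x,\rho}$.*

*Proof.* Shrinking $\rho$ by a bounded factor, we may assume $\rho\le r_0$. By (2.4), we may also assume $\rho\ge2\varepsilon$.

Let $\zeta$ be a standard cutoff between $B(x,\rho/2)$ and $B(x,\rho)$, and let $\bar w$ be the mean over $D(x,\rho)$. Then $u=\zeta(w-\bar w)$ is a global $A^\varepsilon$-solution with data
$$f=A^\varepsilon\big((w-\bar w)\otimes\nabla\zeta\big),\qquad F=-(A^\varepsilon\nabla w)\nabla\zeta,\qquad g=0.$$
These data vanish in $B(x,\rho/2)$. By (2.2) and (3.6),
$$\|\nabla u_0\|_{L^2}+\|f\|_{L^2}+\rho\|F\|_{L^2}\le C\|\nabla w\|_{L^2(D(x,\rho))}.$$
By (2.6) for $u_0$, and since $d\ge2$, the right side of (1.2) is at most $C[\nabla w]_{x,\rho}$. Conclude with (2.4) at radius $\varepsilon$. ∎

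We also need the analogue of (2.4) and (2.5) for $L^p$ boundary data. It involves no homogenization, and we prove it in the appendix.

**Lemma 6.** *Let $a$ be bounded and elliptic and satisfy (2.3), with $\rho\le1$. Let $w\in H^1(\Omega)$ be an $a$-solution with data $(0,0,g)$. Then, for $2<p<\infty$,*
$$\|\mathcal M\nabla w\|_{L^p(\partial\Omega)}\le C\|\mathcal M_\rho\nabla w\|_{L^p(\partial\Omega)}+C\|g\|_{L^p(\partial\Omega)},$$
*where $C$ has the same dependence as in (2.5).*

*Proof of Theorem 1(c).* In this proof $\|\cdot\|_p$ is the norm of $L^p(\partial\Omega)$. The first two steps concern $H^1$ solutions.

**Step 1: $p>2$.** Lemma 5 in the balls $B(x,\delta(x))$ gives $(\nabla u)^*\le C\mathcal M\nabla u$ on $\partial\Omega$. Apply in turn Lemma 6 for $A^\varepsilon$ with $\rho=\varepsilon$, Theorem 2, and Lemma 6 for $\hat A$ with $\rho=1$:
$$\begin{aligned}\|(\nabla u)^*\|_p&\le C\|\mathcal M_\varepsilon\nabla u\|_p+C\|g\|_p\\&\le C\|\mathcal M\nabla u_0\|_p+C\|g\|_p\\&\le C\|\nabla u_0\|_{L^2(\Omega)}+C\|g\|_p\le C\|g\|_p .\end{aligned}$$

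**Step 2: $p\le2$.** This is a standard extrapolation; compare [DaK] and [KLS, §9]. For $g\in L^3(\partial\Omega)$, let $Tg=(\nabla u)^*$, where the Neumann datum of $u$ is $g$ minus its mean. The operator $T$ is sublinear, and it is bounded on $L^3$ by Step 1.

Suppose $g$ has mean zero and is supported in $B(Z,r)$, with $Z\in\partial\Omega$. Let $y\in\Omega$ satisfy $\rho:=|y-Z|\ge8r/r_0$. Put $G=1_{D(y,\rho/2)}\nabla u$, and let $z$ be an $(A^*)^\varepsilon$-solution with data $(G,0,0)$. These data vanish in $B(Z,\rho/2)$, so Lemma 5 gives $|\nabla z|\le C\rho^{-d/2}\|G\|_{L^2}$ on the star-shaped set $D(Z,r)$. Hence
$$\|G\|_{L^2}^2=\int_{\partial\Omega}g\cdot(z-z(Z))\le Cr\rho^{-d/2}\|G\|_{L^2}\|g\|_1 .$$
Lemma 5 for $u$ in $B(y,\rho/2)$ now gives $|\nabla u(y)|\le Cr\rho^{-d}\|g\|_1$.

If $|y-Q|<C_0\delta(y)$, then $|Q-Z|\le(C_0+1)|y-Z|$. With $C_1=8(C_0+1)/r_0$, it follows that
$$\int_{\partial\Omega\setminus B(Z,C_1r)}Tg\le C\|g\|_1\int_{\partial\Omega\setminus B(Z,C_1r)}\frac{r}{|Q-Z|^{d}}\le C\|g\|_1 .$$
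By the Calderón–Zygmund decomposition on $\partial\Omega$, this bound and the $L^3$ bound imply that $T$ is of weak type $(1,1)$ [St, Ch. I]. Marcinkiewicz interpolation gives $\|Tg\|_p\le C\|g\|_p$ for $1<p\le2$ and all $g\in L^3$.

**Step 3: general solutions.** Let $u$ and $g\in L^p(\partial\Omega)$ be as in (c), and put $q=pd/(d-1)$. Choose Lipschitz functions $g_k$ of mean zero with $g_k\to g$ in $L^p$. The corresponding solutions $u_k$ are Lipschitz by (a).

The traces of both $W^{1,p'}(\Omega)$ and $W^{1,q'}(\Omega)$ lie in $L^{p'}(\partial\Omega)$. So $L^p(\partial\Omega)$ embeds in both $B^{-1/p,p}$ and $B^{-1/q,q}$. By (b),
$$\nabla u_k\to\nabla u\ \text{ in }L^p(\Omega),\qquad\|\nabla u_k\|_{L^q(\Omega)}\le C\|g_k\|_p .$$
Along a subsequence, $\nabla u_k\to\nabla u$ almost everywhere, and then $(\nabla u)^*\le\liminf(\nabla u_k)^*$. Steps 1 and 2 and Fatou's lemma give (c). ∎

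## Appendix. Proof of Lemma 6

The proof is by freezing coefficients. We first reduce to the half-space $\{(x',t):t>0\}$, where half-balls are written $B^+$ and averages are taken over half-balls. We claim that an $a$-solution in $B^+(0,3)$, with $a\in C^\gamma$ and data $(0,0,g)$, satisfies

$$\int_{|Q|<1}\sup_{s\le1}\,[\nabla w]_{Q,s}^p\,dQ\le C\|\nabla w\|^p_{L^2(B^+(0,3))}+C\int_{|Q|<3}|g|^p\,dQ,\tag{A.1}$$

where $Q$ ranges over $\mathbb R^{d-1}\times\{0\}$.

Flattening $\partial\Omega$ preserves ellipticity and $C^\gamma$ continuity, and multiplies $g$ by a bounded factor. After rescaling, (A.1) therefore gives, for a small $c>0$ and every $Z\in\partial\Omega$,
$$\int_{\partial\Omega\cap B(Z,c\rho)}\sup_{s\le c\rho}\,[\nabla w]^p_{Q,s}\le C\rho^{d-1}[\nabla w]^p_{Z,\rho}+C\int_{\partial\Omega\cap B(Z,\rho)}|g|^p .$$
Integrating in $Z$ and using $\mathcal M_{c\rho}\le c^{-d/2}\mathcal M_\rho$ proves the lemma.

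It remains to prove (A.1). Extend $g$ by a constant on $3\le|Q|<4$ and by zero beyond, so that $\int g=0$. This increases $\|g\|_{L^p}$ by at most a constant factor. Let $\mathcal U$ be the bounded open convex set of constant tensors that strictly satisfy the ellipticity bounds of $a$ relaxed by a factor of $2$. Let $M$ be the Hardy–Littlewood operator on $\mathbb R^{d-1}$.

**Step 1: constant coefficients.** Let $E\in\overline{\mathcal U}$ and $\xi\in\mathbb R^{d-1}\setminus\{0\}$. For $W=e^{i\xi\cdot x'}V(t)$, the equation $\operatorname{div}E\nabla W=0$ is a second-order system of ordinary differential equations. By ellipticity it has no purely imaginary characteristic roots. Its $2m$-dimensional solution space thus splits into solutions decaying at $+\infty$ and solutions decaying at $-\infty$.

Integration by parts on the corresponding half-line shows that a decaying solution vanishes if either its value or its conormal derivative vanishes at $t=0$. So both subspaces have dimension $m$. The solutions decaying at $+\infty$ are therefore $V(t)=e^{tS}V(0)$, and their outward conormal derivative at $t=0$ is $\Lambda V(0)$ with $\Lambda$ invertible.

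The $m\times m$ matrices $S$ and $\Lambda$ are positively homogeneous of degree one in $\xi$. They are smooth in $(E,\xi)$, because the spectral projection onto the decaying solutions is smooth. The spectrum of $S$ lies in $\{\operatorname{Re}z\le-c|\xi|\}$.

Define $w_E$ by its Fourier transform in $x'$:
$$\widehat{w_E}(\xi,t)=e^{tS}\Lambda^{-1}\hat g(\xi).$$
It is an $E$-solution in the half-space with data $(0,0,g)$. Its energy is at most $C\int|\hat g|^2|\xi|^{-1}$, which is finite since $\hat g(0)=0$. Moreover,
$$\nabla w_E(\cdot,t)=t^{1-d}K_E(\cdot/t)*T_Eg,$$
where $\widehat{K_E}=e^{S}$, and $T_E$ is the Fourier multiplier with components $i\xi_j\Lambda^{-1}$ for $j<d$ and $S\Lambda^{-1}$ for $j=d$.

**Step 2: a majorant independent of $E$.** The kernel $K_E$ is bounded, because $e^S$ is integrable. Also
$$|\partial_\xi^\beta(e^S-e^{-|\xi|^2}I)|\le C_\beta|\xi|^{1-|\beta|}\qquad\text{for all }\beta.$$
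The smooth dyadic piece of this difference at $|\xi|\sim2^j$ therefore has inverse transform bounded by $C2^{jd}(1+2^j|x'|)^{-d-1}$. Summing over $j\in\mathbb Z$ gives $|K_E(x')|\le C(1+|x'|)^{-d}$. Hence
$$|\nabla w_E(x',t)|\le CM(T_Eg)(x').$$

The symbol of $T_E$ and all its derivatives in $E$ are smooth and homogeneous of degree zero in $\xi$. By Mikhlin's theorem, each $\partial_E^\beta T_E$ is bounded on $L^p$, uniformly for $E\in\mathcal U$. Fix an integer $k>\dim\mathcal U$ and put
$$\Theta=\Big(\sum_{|\beta|\le k}\int_{\mathcal U}|\partial_E^\beta T_Eg|^p\,dE\Big)^{1/p}.$$
By Fubini, $\|\Theta\|_{L^p}\le C\|g\|_{L^p}$. By Sobolev embedding in the variable $E$, we have $|T_Eg|\le C\Theta$ almost everywhere, for each $E\in\mathcal U$. Set $\Psi=\big(M((M\Theta)^2)\big)^{1/2}$. Since $p>2$, we conclude that

$$\mathcal M\nabla w_E(Q)\le C\Psi(Q)\ \text{ for all }Q\text{ and all }E\in\mathcal U,\qquad\|\Psi\|_{L^p}\le C\|g\|_{L^p}.\tag{A.2}$$

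**Step 3: freezing.** Fix $|Q|<1$ with $\Psi(Q)<\infty$, and take $E=a(Q)$. In $B^+(Q,2)$, the difference $w-w_E$ is an $a$-solution with data $(G,0,0)$, where $G=(E-a)\nabla w_E$.

For $j\ge0$, let $G_j$ be the restriction of $G$ to $\{2^{-j}\le|y-Q|<2^{1-j}\}$. Let $z_j$ be the mean-zero solution of the Neumann problem for $a$ on the domain $B^+(Q,2)$ with data $(G_j,0,0)$. By the energy estimate and (A.2),
$$\|\nabla z_j\|_{L^2}\le C\|G_j\|_{L^2}\le C2^{-j\gamma}2^{-jd/2}\Psi(Q).$$
Since $G_j$ vanishes in $B(Q,2^{-j})$, the Schauder estimate gives, as in (2.6),
$$\sup_{s\le1}\,[\nabla z_j]_{Q,s}\le C2^{-j\gamma}\Psi(Q).$$

The remainder $w-w_E-\sum_jz_j$ has zero data in $B(Q,2)$, and its gradient has $L^2$ norm at most $\|\nabla w\|_{L^2(B^+(0,3))}+C\Psi(Q)$. Applying the Schauder estimate to it and summing over $j$, we obtain
$$\sup_{s\le1}\,[\nabla w]_{Q,s}\le C\|\nabla w\|_{L^2(B^+(0,3))}+C\Psi(Q).$$
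Together with (A.2), this proves (A.1). ∎
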